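\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Replacement of fixed sets for finite group actions:\\ A necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sub}{\subset}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\maketitle

\section{Introduction and Main Results}

Suppose a compact Lie group $G$ acts on a manifold $M$ with fixed set $F$. The replacement problem is to decide whether every manifold simple homotopy equivalent to $F$ occurs as the fixed set of an action isovariantly simple homotopy equivalent to $M$. In terms of structure sets, the question is whether the restriction ${\mc S}^G(M)\to{\mc S}(F)$ is onto.

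Cappell and Weinberger \cite{CW} found that the answer depends on the normal representation $V$ of $F$, and that it is positive when $G$ has odd order. The $2\rho$ theorem of Cappell, Weinberger and Yan \cite{CWY} gives a positive answer for any $G$, provided that $V$ is twice a complex representation. In this paper we determine, for every finite group, exactly which representations allow replacement. We also show that a single five-dimensional fixed set detects every failure.

Let $V$ be an orthogonal representation with $V^G=0$, unit disk $D(V)$ and unit sphere $S(V)$. We call $V$ a {\em replacement representation} if ${\mc S}^G(M,\text{rel }\pa)\to{\mc S}(F)$ is onto for every compact locally linear $G$-manifold $M$ such that the fixed set $F$ is a closed manifold of dimension at least $5$, and the action near a $1$-skeleton of $F$ is the product with $V$. We say that $V$ satisfies the {\em small gap hypothesis} if every proper inclusion $V^K\sub V^H$ of fixed subspaces has codimension at least $3$.

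\medskip

\noindent{\bf Note}: For $M$ we keep the conventions of \cite{CWY}. Thus $G$ is nontrivial and preserves orientation, fixed sets are orientable, and structure sets may include homology manifolds. No orientation assumption is made on the auxiliary representations in the proofs.

\medskip

Consider the equivalence relation on closed subgroups of $G$ generated by
\[
H\sim K\quad\text{if } H\sub K,\text{ and either } |K:H|=2 \text{ or } V^H=V^K.
\]
We call $H$ {\em linked} if $H\sim G$. The criterion consists of two congruences that may hold at a subgroup $H$.
\begin{itemize}
\item[(A)] $\dim V^H\equiv 0$ mod $4$.
\item[(B)] If $H$ is normal in $K$, and $K/H$ is the quaternion group $Q_8$ with center $L/H$, then $\dim V^H\equiv\dim V^L$ mod $8$.
\end{itemize}
Let $F_0={\bb R}P^5\#{\bb R}P^5$, and let $\xi\in{\mc S}(F_0)$ be Cappell's homotopy equivalence that does not split along the connecting sphere \cite{C1}. Its definition is recalled in section 4.

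\bigskip

\noindent{\bf Main Theorem}
{\it Suppose that $G$ is a finite group, $V^G=0$, and $V$ satisfies the small gap hypothesis. Then the following are equivalent.
\begin{enumerate}
\item $V$ is a replacement representation.
\item $\xi$ is in the image of ${\mc S}^G(F_0\times D(V),\text{\rm rel }\pa)\to{\mc S}(F_0)$.
\item The congruences {\rm (A)} and {\rm (B)} hold at every linked subgroup.
\end{enumerate}}

\bigskip

The obstructions apply to groups of positive dimension as well.

\bigskip

\noindent{\bf Theorem 1}
{\it For every compact Lie group, and with no gap hypothesis, statement 2 of the main theorem implies statement 3.}

\bigskip

The {\em dimension function} of $V$ is $H\mapsto\dim V^H$. We write $O^2(G)$ for the smallest normal subgroup of a finite group $G$ whose quotient is a $2$-group.

\bigskip

\noindent{\bf Theorem 2}
{\it Let $G$ and $V$ be as in the main theorem.
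\begin{enumerate}
\item Suppose that $G$ is a $2$-group, or that every subgroup of $G$ is an isotropy group of $V$. Then $V$ is a replacement representation if and only if $V^{O^2(G)}$ has the dimension function of twice a complex representation of $G/O^2(G)$.
\item Suppose that $G$ has even order and acts freely on $S(V)$. Then $V$ is a replacement representation if and only if $\dim V$ is divisible by $4$ when the Sylow $2$-subgroup is cyclic, and by $8$ when it is quaternionic.
\end{enumerate}}

\bigskip

It is asked in \cite[section 2]{CWY} whether topological replacement always holds for semi-free actions of quaternionic groups. The second part of Theorem 2 shows that it does not. For connected groups we obtain a converse to the $2\rho$ theorem.

\bigskip

\noindent{\bf Theorem 3}
{\it Let $G$ be a connected compact Lie group with maximal torus $T$, and let $N_2\sub NT$ be the preimage of a Sylow $2$-subgroup of the Weyl group. Suppose that $V^{N_2}=0$, as is the case when zero is not a weight of $V$. Then $V$ is a replacement representation if and only if $V=2\rho$ for some complex representation $\rho$.}

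\bigskip

\noindent{\bf Remark 1}: The main theorem gives replacement in many cases where $V$ is far from being of the form $2\rho$. For example, let the symmetric group on $n$ letters act on $k$ copies of its standard representation ${\bb R}^{n-1}$, with $k\ge4$ even. If $n$ is odd, then every linked subgroup is transitive and fixes only the origin, so replacement holds for all such $k$. If $n$ is even, then the stabilizer of a subset of $n/2$ letters is linked, and replacement holds exactly when $4$ divides $k$.

\medskip

\noindent{\bf Remark 2}: We do not know whether (A) and (B) are sufficient for all compact Lie groups.

\medskip

Section 2 reviews earlier results. Section 3 collects the tools from surgery theory and states two propositions on periodicity. The theorems are proved in section 4, and the two propositions in section 5.

\section{Review of Previous Results}

Apart from the two sufficient conditions above, the most complete information has been for semi-free actions with simply connected fixed set \cite{CW,CWY}. For finite groups of even order, Kervaire classes obstruct replacement in codimension $2$ mod $4$. For quaternionic groups in codimension $4$ mod $8$ they obstruct PL replacement, because the product of the Kervaire problem with $S^3/Q_8$ is nontrivial \cite{CS}. That product vanishes in projective $L$-theory, and Theorem 4 of \cite{CWY} deduces topological replacement when $F$ is simply connected and has no $2$-torsion in its cohomology. We shall see that the obstruction returns when the Arf invariant is taken over ${\bb F}_4$ instead of ${\bb F}_2$. For actions that are not semi-free, there are partial computations for $SU(2)$ in \cite{CWY}, and replacement theorems for multiaxial actions in \cite{CWY2}.

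The odd order theorem rests on the splitting of equivariant $L$-groups due to L\"uck and Madsen \cite{LM}. Periodicity by products with the $G$-manifold $\Map(G,{\bb C}P^2)$ was developed by Dovermann and Schultz \cite{DS}, using the product formula of Yoshida \cite{Yo}. Yan, and Weinberger and Yan \cite{Y,WY}, obtained periodicity of structure sets from products with stratified spaces.

Our positive result uses products with closed manifolds in the manner of \cite{DS}, combined with Dress induction \cite{D2}. Some of the manifolds are constructed by Petrie's method of equivariant transversality \cite{P}. Products and induction create isotropy groups that do not occur in $V$. We therefore prove a splitting at every stratum of a larger theory, and then deduce the splitting for $V$ itself. The negative result uses Cappell's UNil element and the bordism argument of Conner and Floyd for involutions \cite{CF}. The congruences (A) and (B) should be compared with the Borel--Smith conditions \cite{DH} for half the dimension function.

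\section{Review of Methods}

For a homotopy invariant functor ${\bb E}$ from spaces to spectra, let $h({\bb E})$ denote the homotopy groups of the cofibre of the assembly map $F_+\wedge{\bb E}(pt)\to{\bb E}(F)$. Fibrations of functors give long exact sequences for $h$. For the simple surgery spectrum ${\bb L}$, the groups $h({\bb L})$ are the structure groups of $F$, one of which is ${\mc S}(F)$. We write ${\bb L}^{BQ}$ for the stratified surgery spectrum of Browder and Quinn \cite{BQ}. We use the following known results.

\medskip

\noindent{\bf Base change} (\cite{CW}, \cite[section 3]{CWY}). If the product with $S(V)/G$ induces the zero map $h({\bb L})\to h({\bb L}^{BQ}(?\times S(V)/G))$, then replacement holds for every action with fixed set $F$ that is the product with $V$ near a $1$-skeleton of $F$. This product is the boundary map for the restriction
\[
{\bb L}^{BQ}(?\times D(V)/G,\text{rel }\pa)\to{\bb L}(?).
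\]

\noindent{\bf Stratified surgery} (\cite[section 6.2]{We}). The set ${\mc S}^G(F\times D(V),\text{rel }\pa)$ maps to the fibre of the assembly map for ${\bb L}^{BQ,-\infty}$ over $F\times D(V)/G$, compatibly with restriction to $F$. Assembling first along $D(V)/G$ gives a map to $h({\bb L}^{BQ,-\infty}(?\times D(V)/G,\text{rel }\pa))$.

\medskip

\noindent{\bf Burnside rings} (\cite{D1}). For a finite group $G$, the prime ideals of the Burnside ring $A(G)$ that contain $2$ are $\fp_H=\{t: |t^H|\text{ is even}\}$. We have $\fp_H=\fp_K$ exactly when $O^2(H)$ and $O^2(K)$ are conjugate, and $A(G)_{(2)}$ is the product of its localizations at these ideals.

\medskip

\noindent{\bf Witt rings} (\cite{D2,ACH}). For a finite group $W$, let ${\mc W}(W,{\bb Z})$ be the Witt ring of $W$-invariant unimodular symmetric forms on lattices. It is a finitely generated abelian group, and there is an exact sequence
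\[
0\to{\mc W}(W,{\bb Z})\to{\mc W}(W,{\bb Q})\to\oplus_p{\mc W}(W,{\bb F}_p),
\]
whose last term is annihilated by $4$.

\medskip

\noindent{\bf Twisted products} (\cite{Yo,LR}). The groups $L^h_*({\bb Z}[\pi\times W],w)$ are modules over ${\mc W}(W,{\bb Z})$. If $W$ acts on a closed oriented $4j$-manifold and preserves orientation, then the twisted product with that manifold is multiplication by its intersection form.

\medskip

Next we describe the equivariant $L$-theory in which we work. It is of the type studied in \cite{LM}, with trivialized fibre transport.

Let $U$ be any representation of $G$. A {\em $U$-manifold of degree $n$} is a smooth $G$-manifold $X$ together with, for each $x\in X$, a homotopy class of $G_x$-isomorphisms
\[
T_xX\oplus{\bb R}^a\cong U\oplus{\bb R}^{n+a}\qquad(a\text{ large}).
\]
Near each orbit, these classes are required to come from a single $G$-trivialization of $TX\oplus{\bb R}^a$. A reflection of ${\bb R}^a$ defines $-X$. A {\em $U$-problem} over a space $B$ is an isovariant, transverse linear, degree one normal map $f\colon X'\to X$ in the sense of \cite{BQ}, where $X$ is a compact $U$-manifold with an invariant map to $B$, and $f$ is an isovariant simple homotopy equivalence on the boundary.

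Now let $G$ be finite. Let ${\bb L}^G_k(U)$ be the bordism spectrum of the $U$-problems whose isotropy groups have order at most $k$. It is graded by degree and is a functor of $B$. We do not require that the isotropy groups occur in $U$. Consequently there are natural restriction and induction maps between $G$ and its subgroups, and the product with a closed $U'$-manifold of degree $0$ is a natural map
\[
{\bb L}^G_k(U)\to{\bb L}^G_k(U\oplus U').
\]
Products with finite $G$-sets make the homotopy groups, and also $h({\bb L}^G_k(U))$, into $A(G)$-modules. We have $\ind(t\cdot\res y)=\ind(t)\cdot y$.

Let ${\mc I}$ be the set of isotropy groups of $V$. It is closed under conjugation and intersection. Define ${\bb L}'_k$ in the same way as ${\bb L}^G_k(V)$, but allowing only isotropy groups in ${\mc I}$. The subring $A'\sub A(G)$ spanned by the orbits $G/H$ with $H\in{\mc I}$ acts on $h({\bb L}'_k)$. We write $WH=NH/H$.

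\bigskip

\noindent{\bf Lemma 1}
{\it The surgery obstructions of the maps $f^H/WH$ give fibrations
\[
{\bb L}^G_{k-1}(U)\to{\bb L}^G_k(U)\to\prod_{(H),\,|H|=k}\Sigma^{-\dim U^H}{\bb L}(?\times BWH,w_H),
\]
where $w_H$ is the orientation character of $U^H$. Every class in ${\bb L}^G_k(U)$ has a representative that is the product with $D(U/U^H)$ near $X^H$, for each $H$ of order $k$. There are similar fibrations for ${\bb L}'_k$, in which only the factors with $H\in{\mc I}$ occur. Under the small gap hypothesis,
\[
{\bb L}^{BQ}(?\times D(V)/G,\text{\rm rel }\pa)\simeq{\bb L}'_{|G|},
\]
compatibly with restriction to the fixed set.}

\bigskip

\begin{proof}
The fibrations are the orbit sequences of \cite{BQ,LM}, and we recall the argument. In the relative bordism theory of ${\bb L}^G_k(U)$ and ${\bb L}^G_{k-1}(U)$, a problem is bordant to its restriction to a tubular neighborhood of the strata of isotropy order $k$. This restriction amounts to the ordinary problems $f^H/WH$ together with their normal bundles. The $U$-structure reduces the normal structure group to an extension of $WH$ by the identity component of $\text{Aut}_H(U/U^H)$. The classifying space of this extension has fundamental group $WH$, and the product bundle gives a section over $BWH$. By \cite[chapter 9]{Wa1}, bordism of surgery problems depends only on the fundamental group and the orientation character. This gives the fibrations and the representatives. The argument applies to ${\bb L}'_k$ because ${\mc I}$ is closed under intersection.

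A problem over $V/G$ is a problem of $G$-manifolds with a transverse linear isovariant reference map to $V$. This map identifies the normal spaces of strata with those in $V$, and the orientation data identify the stable tangent spaces of strata up to homotopy. So we get a $V$-problem with isotropy groups in ${\mc I}$. By the small gap hypothesis, the points of $V$ with isotropy group $H$ form a simply connected set. Hence the corresponding pure stratum of $V/G$ has fundamental group $WH$. The comparison map is thus an equivalence on each factor of the orbit sequences.
\end{proof}

For a finite group $\Gamma$, we call a closed $U$-manifold $Y$ of degree $0$ {\em odd} if the Euler characteristic $\chi(Y^\Gamma)$ is odd. The following are proved in section 5.

\bigskip

\noindent{\bf Proposition 1}
{\it Let $Y$ be an odd $U'$-manifold. For all $U$, $k$ and $B$, the map $\times Y\colon{\bb L}^\Gamma_k(U)\to{\bb L}^\Gamma_k(U\oplus U')$ induces isomorphisms on homotopy groups, and on $h$, after localization at $\fp_\Gamma\sub A(\Gamma)$.}

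\bigskip

\noindent{\bf Proposition 2}
{\it Suppose that a representation $U$ of $\Gamma$ satisfies {\rm (A)} and {\rm (B)} at every subgroup containing $O^2(\Gamma)$. Then there are representations $U_1,U_2$ with $U\oplus U_1\cong U_2$, and odd $U_i$-manifolds $Y_i$ for $i=1,2$.}

\section{Proofs of Theorems}

\begin{proof}[Proof of Main Theorem]
Statement 1 implies statement 2 by definition, and Theorem 1, proved below, gives the next implication. Assume statement 3. By base change and Lemma 1, it suffices to show that the boundary map
\[
\pa\colon h({\bb L})\to h({\bb L}'_{|G|-1})
\]
vanishes.

Away from $2$ we use the standard argument indicated in \cite{CWY}. For every $H\in{\mc I}$, the rational chain complexes of the source and target of $f^H$ are projective over ${\bb Q}[\pi_1B\times WH]$. The difference of their symmetric signatures defines a natural map from ${\bb L}'_{|G|}$ to the projective $L$-spectrum of this ring. The map vanishes on ${\bb L}'_k$ for $k<|H|$. On the factor indexed by $H$ it is the change of coefficients from ${\bb Z}$ to ${\bb Q}$, which is an equivalence away from $2$ \cite{R}. By induction on $k$, the maps for $H\ne G$ together restrict to an equivalence on ${\bb L}'_{|G|-1}$ away from $2$. Hence the image of $\pa$ is $2$-primary torsion. We show in three steps that it is also odd torsion.

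\medskip

\noindent{\it Step 1. If $\Gamma\sub G$ is linked, then $h({\bb L}^\Gamma_{k-1}(V))\to h({\bb L}^\Gamma_k(V))$ is injective at $\fp_\Gamma$ for every $k$.}

All subgroups between $O^2(\Gamma)$ and $\Gamma$ are linked. So Propositions 1 and 2 give maps
\[
{\bb L}^\Gamma_k(V)\xrightarrow{\times Y_1}{\bb L}^\Gamma_k(U_2)\xleftarrow{\times Y_2}{\bb L}^\Gamma_k(0)
\]
that are compatible as $k$ varies and induce isomorphisms on $h$ at $\fp_\Gamma$. On a manifold modeled on the zero representation, the isotropy group is locally constant. Therefore ${\bb L}^\Gamma_{k-1}(0)$ is a direct factor of ${\bb L}^\Gamma_k(0)$, and the assertion follows.

\medskip

\noindent{\it Step 2. Let $\Sigma=\{t\in A':|t^G|\text{ is odd}\}$. Then $h({\bb L}^G_{k-1}(V))\to h({\bb L}^G_k(V))$ is injective for every $k$ after inverting $\Sigma$.}

It suffices to localize the kernel at each maximal ideal of $\Sigma^{-1}A(G)$. This ring is finite over the local ring $\Sigma^{-1}A'$, so its maximal ideals are the $\fp_\Gamma$ that are disjoint from $\Sigma$. Enlarging $\Gamma$ by steps of index $2$, we may assume that $W\Gamma$ has odd order.

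We claim that $\Gamma$ is linked. Starting from $\Gamma$, repeatedly pass either to a group containing the given one with index $2$, or to the pointwise stabilizer of its fixed subspace in $V$. Neither move changes the equivalence class, or the parity of the number of fixed points on an element of $A'$. The process ends at some $I\in{\mc I}$ with $|WI|$ odd. If $I\ne G$, then $t=G/G+G/I$ lies in $\Sigma$, and $|t^\Gamma|\equiv|t^I|=1+|WI|\equiv0$ mod $2$. This is impossible, so $I=G$ and the claim holds.

Let $y$ be in the kernel. By step 1, $t\cdot\res y=0$ for some $t\in A(\Gamma)$ with $|t^\Gamma|$ odd. Then $\ind(t)\cdot y=0$, and $|\ind(t)^\Gamma|=|W\Gamma|\,|t^\Gamma|$ is odd. So $y$ vanishes at $\fp_\Gamma$.

\medskip

\noindent{\it Step 3. After inverting $\Sigma$, the maps $h({\bb L}'_{k-1})\to h({\bb L}'_k)\to h({\bb L}^G_k(V))$ are both injective for every $k$.}

We use induction on $k$. The composition factors through $h({\bb L}^G_{k-1}(V))$, so it is injective by the inductive hypothesis and step 2. Thus the first map is injective. The factors in the orbit sequence for ${\bb L}'_k$ are among those for ${\bb L}^G_k(V)$. Hence an element in the kernel of the second map comes from $h({\bb L}'_{k-1})$, and is therefore zero.

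\medskip

Taking $k=|G|$, we find that each $\pa y$ is annihilated by some $t\in\Sigma$. But $t\cdot\pa y=\pa(t\cdot y)=|t^G|\,\pa y$. Therefore $\pa y$ has odd order, and $\pa=0$.
\end{proof}

We now prepare for Theorem 1. Let $\pi=\pi_1F_0=\langle a,b\mid a^2,b^2\rangle$, and let $\epsilon_a,\epsilon_b$ be the retractions of $\pi$ onto $\langle a\rangle$ and $\langle b\rangle$. For any functor from groups to abelian groups, $(1-\epsilon_a)(1-\epsilon_b)$ is a natural projection of its value at $\pi$. We call the elements of its image {\em reduced}.

Let $R=\hat{\bb Z}_2[\omega]$, where $\omega^2+\omega+1=0$, with the trivial involution. Its residue field is ${\bb F}_4$, and we denote its field of fractions by $R_{\bb Q}$. The reduced part of $L_*(R_{\bb Q}[\pi])$ is Cappell's UNil group, which vanishes because $2$ is invertible (\cite{C2}; see also \cite{CR}):
\begin{equation}\label{unil}
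L_*(R_{\bb Q}[\pi])\text{ has no nonzero reduced elements.}
\end{equation}

Let $\Lambda=Ru\oplus Rv$ have the unimodular symmetric form $(u,u)=(v,v)=2$, $(u,v)=\omega$. Let $a$ and $b$ act by the reflections in $u$ and $v$. Tensoring over $\pi$ with $\Lambda$ and reducing mod $2$ defines
\[
\alpha\colon L_n({\bb Z}[\pi])\to L_n(R)\to L_n({\bb F}_4).
\]
The last group is $0$ for odd $n$. For even $n$ it is ${\bb Z}/2$, detected by the trace of the Arf invariant. The map $\alpha$ factors through $L_n({\bb F}_2[\pi])$, so it is an invariant of unoriented bordism of surgery problems over $B\pi$. The product with a closed manifold multiplies $\alpha$ by the Euler characteristic, since this is the symmetric signature over ${\bb F}_2$.

Cappell's element $x_0\in L_6({\bb Z}[\pi])$ is the skew quadratic form with matrix $\left(\begin{smallmatrix}a&1\\0&b\end{smallmatrix}\right)$, and $\xi$ is the result of its action on the identity of $F_0$. Put $x=(1-\epsilon_a)(1-\epsilon_b)x_0$. This also yields $\xi$, because $x-x_0$ comes from $L_6({\bb Z}[{\bb Z}/2])=L_6({\bb Z})$. For $y=y_1u+y_2v$ and $z=z_1u+z_2v$, the image of $x_0$ over ${\bb F}_4$ is
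\[
(y,ay)+(y,z)+(z,bz)=\omega y_1z_2+(\omega^2y_2^2+\omega y_2z_1+\omega^2z_1^2).
\]
Its Arf invariant is $\omega^2$, which has trace $1$. Replacing $a$ or $b$ by $1$ deletes a square term and makes the form hyperbolic. Therefore $\alpha(x)=1$.

The congruence (B) will come from the next lemma. Let $Q=Q_8$ have center $Z$ and act on $S^{4k-1}=S({\bb H}^k)$. For every subquotient $W$ of $Q$, the negative $K$-groups of ${\bb Z}[\pi\times W]$ vanish \cite{Ca,FJ}. So the $L^{-\infty}$-groups of these rings are their projective $L$-groups, which we use in the lemma.

\bigskip

\noindent{\bf Lemma 2}
{\it Let $y_J\in L_6({\bb Z}[\pi\times Q/J])$ be reduced elements, indexed by the subgroups $Z\sub J\sub Q$. Suppose that $k$ is odd, and that the twisted products satisfy
\[
\sum_J y_J\times S^{4k-1}=0\in L_{4k+5}({\bb Z}[\pi\times Q]).
\]
Then $\alpha(y_Q)=0$.}

\bigskip

\begin{proof}
Let $Q$ act on $\Delta=R^2$ by
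\[
i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
j=\begin{pmatrix}\omega&\omega^2\\\omega^2&-\omega\end{pmatrix}.
\]
The action preserves the standard skew form. Tensoring over $Q$ with $\Delta$ therefore takes the given equation to an equation in $L_3(R[\pi])$. If $D_J$ is a quadratic Poincar\'e complex representing $y_J$, then the term indexed by $J$ becomes
\[
(D_J\otimes C_*(S^{4k-1}))\otimes_Q\Delta.
\]
The generator of $Z$ acts by $-1$ on $\Delta$, and trivially on $D_J$ and on the homology of the sphere. So this complex is contractible once $2$ is inverted. It thus defines an element, naturally in $y_J$, of the relative group in the exact sequence
\[
L_4(R_{\bb Q}[\pi])\to L_3^{\rm rel}(\pi)\to L_3(R[\pi]).
\]
The sum of these elements is reduced and maps to zero. By \eqref{unil}, the sum is zero in $L_3^{\rm rel}(\pi)$.

Now tensor over $\pi$ with $\Lambda$. We get an equation in $L_3^{\rm rel}(e)$, which is the Witt group of quadratic linking forms with values in $R_{\bb Q}/R$ \cite[chapter 3]{R}. The ring $R[Q/J]$ is complete and local with residue field ${\bb F}_4$. Hence $L_6(R[Q/J])={\bb Z}/2$ \cite{Wa2}, and the generator is induced from a rank two form $q$ over $R$ that is anisotropic mod $2$. The equation therefore reads
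\[
\sum_J c_J\; q\otimes C_*(S^{4k-1}/J;\Delta)=0,
\]
where $c_J\in\{0,1\}$ and $c_Q=\alpha(y_Q)$.

By algebraic surgery, the rationally acyclic complex $C_*(S^{4k-1}/J;\Delta)$ may be replaced by the skew linking form on its middle homology. Since $k$ is odd and the homology of $J$ has period $4$, this module is
\[
H_{2k-1}(J;\Delta)=H_1(J;\Delta).
\]
If $J\ne Q$, then $J$ is cyclic and $\Delta^J=0$, so the module vanishes. For $J=Q$ it equals $H_1(Q/Z;\Delta/2)$, because $H_1(Z;\Delta)=0$. On $\Delta/2$ we have $j-1=\omega^2(i-1)\ne0$. Thus
\[
\Delta/2\cong{\bb F}_4[Q/Z]/(\eta),\qquad\eta=(j-1)-\omega^2(i-1).
\]
This module has a free resolution of rank one in which every map is $\eta$. It follows that $H_1(Q;\Delta)={\bb F}_4$. Every element of ${\bb F}_4$ is a square, so the linking form is $(r,s)\mapsto rs/2$ in a suitable basis.

The only remaining term is therefore $c_Q$ times the quadratic linking form $q/2$ on ${\bb F}_4^2$. The Gauss sum of a quadratic linking form, formed with the trace $R_{\bb Q}/R\to\hat{\bb Q}_2/\hat{\bb Z}_2$, is positive if the form is Witt trivial. But $q$ takes each nonzero value five times, so that
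\[
\sum_{r\in{\bb F}_4^2}(-1)^{\Tr q(r)}=1+5(1-1-1)=-4.
\]
Hence $c_Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The assembly map for $F_0$ factors through that for $B\pi=B\langle a\rangle\vee B\langle b\rangle$. For a functor ${\bb E}$ that depends only on the fundamental group, we thus have a natural map from $h({\bb E})$ to the homotopy groups of the cofibre of
\[
{\bb E}(B\langle a\rangle)\cup_{{\bb E}(pt)}{\bb E}(B\langle b\rangle)\to{\bb E}(B\pi).
\]
These groups are the reduced part of $\pi_*{\bb E}(B\pi)$. By stratified surgery, statement 2 therefore implies that $x$ is the restriction of a reduced element of $L^{BQ,-\infty}(B\pi\times D(V)/G,\text{rel }\pa)$.

Represent this element by a problem $f$ with target $X$. Because of the decoration, the reference space is really the product of $B\pi$ with a torus. We suppress the torus, and always project surgery obstructions to the $L^{-\infty}$-groups for $\pi$. The constructions below commute with this projection. They are also natural in $\pi$, so all classes may be taken to be reduced.

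As in Lemma 1, the reference map to $V$ makes $X$ a $V$-manifold of degree $6$. (When $\dim G>0$, it also identifies the tangent spaces of the orbits.) For every closed subgroup $H$, the map $f^H$ is then a $V^H$-problem for each finite subgroup of $WH$. Let
\[
x_H\in L_{6+\dim V^H}({\bb Z}[\pi])
\]
be its nonequivariant surgery obstruction. We have $x_G=x$.

We first show that $\alpha(x_H)=1$ for every linked $H$. If $H\sub K$ and $V^H=V^K$, then $X^H=X^K$ by the isovariance of the reference map, so $x_H=x_K$. Suppose instead that $|K:H|=2$ and $c=\dim V^H-\dim V^K>0$. By Lemma 1, we may assume that
\[
X^H=X^K\times D^c\cup E,
\]
where the involution is antipodal on $D^c$ and free on $E$. The problem over $E/(K/H)$ is a null bordism of $f^K\times{\bb R}P^{c-1}$. Moreover, the mapping cylinder of $E\to E/(K/H)$ gives an unoriented bordism from $f^H$ to $f^K\times{\bb R}P^c$. Consequently
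\[
c\,\alpha(x_K)=0,\qquad\alpha(x_H)=(c+1)\,\alpha(x_K).
\]
So $\alpha(x_H)=\alpha(x_K)$ in this case too, and the assertion follows from $\alpha(x)=1$.

Let $H$ be linked. Since $\alpha(x_H)\ne0$, the dimension of $V^H$ is even. If it were $2$ mod $4$, then $x_H$ would map to the nonzero element of $L_0(R)=L_0({\bb F}_4)$. This element is the norm form of the unramified quadratic extension of $R$, which is anisotropic over $R_{\bb Q}$. But $x_H$ is reduced, so it vanishes over $R_{\bb Q}$ by \eqref{unil}. This proves (A).

Now let $K/H=Q$, and write $V^H=U\oplus{\bb H}^k$, where $Z$ acts trivially on $U$. All subgroups between $H$ and $K$ are linked, so $U$ satisfies (A) at every subgroup of $Q$. It satisfies (B) trivially. Let $Y_1,Y_2$ be the odd manifolds given by Proposition 2 for $U$. By Proposition 1, there is an ${\bb H}^k$-problem $g$ for $Q$, of degree $6$, such that
\[
g\times Y_2=t\cdot(f^H\times Y_1)
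\]
up to bordism, for some $t\in A(Q)$ with $|t^Q|$ odd. Comparing the $Q$-fixed sets gives $\alpha(g^Q)=1$.

On the $Z$-fixed set of an ${\bb H}^k$-manifold, the isotropy group is locally constant, and the action is free elsewhere. So $g^Z$ is a disjoint union of free $Q/J$-problems for $Z\sub J\sub Q$. Let $y_J$ be their obstructions. As in Lemma 1, we may assume that the normal bundles are products. The complement of their tubular neighborhoods then gives the equation in Lemma 2. Since $\alpha(y_Q)=1$, the integer $k$ is even. This proves (B).
\end{proof}

Note that twice a complex representation satisfies (A) and (B) at every subgroup. For (B), this is because a real representation of $Q_8$ on which the center acts by $-1$ has dimension divisible by $4$.

\begin{proof}[Proof of Theorem 2]
In the first part, the linked subgroups are exactly those containing $O^2(G)$. The result follows from the main theorem, the observation above, and Lemma 3 in section 5. In the second part, all subgroups are linked, and only the trivial one has nonzero fixed vectors. So (A) says that $4$ divides $\dim V$, and (B) says that $8$ divides $\dim V$ if $G$ contains $Q_8$.
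\end{proof}

\begin{proof}[Proof of Theorem 3]
One direction is the $2\rho$ theorem. Suppose that $V$ is a replacement representation. We have $T\sim N_2\sim G$. For any closed $H\sub T$, the $2$-primary torsion is dense in $T/H$, so some finite $2$-subgroup of $T/H$ has fixed subspace $V^T$ in $V^H$. Thus $H\sim T$. By Theorem 1, (A) and (B) hold at all closed subgroups of $T$ and at their extensions of index $2$.

Remove from $V$ a maximal summand of the form $2\rho$, and let $U$ be the remainder. It satisfies the same congruences at these subgroups. Let $m_\lambda$ be the multiplicity in $U\otimes{\bb C}$ of the irreducible representation with highest weight $\lambda$. By maximality, $m_\lambda\le3$ if that representation is self-dual, and $m_\lambda\le1$ otherwise.

Suppose $U\ne0$, and choose $\lambda$ of maximal length with $m_\lambda\ne0$. Then $\lambda\ne0$, the weights $\pm\lambda$ have multiplicity $m_\lambda$, and no higher multiple of $\lambda$ is a weight. For $H=\ker\lambda\sub T$, the space $E=U^H/U^T$ therefore has dimension $2m_\lambda$. By (A), we have $m_\lambda=2$. So the irreducible representation is self-dual, and the longest element of the Weyl group sends $\lambda$ to $-\lambda$. Let $n\in NT$ represent this element, and put $K=\langle T,n\rangle$.

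The element $n$ inverts the circle $T/H$, so $n^2=\pm1$ in that circle. The element $-1$ of the circle acts on $E$ as $-1$. If $n^2=-1$, then $K/H$ contains a copy of $Q_8$, and $\dim E=4$ contradicts (B). If $n^2=1$, then $n$ is conjugate to $-n$ in $K/H$, so
\[
\dim U^{\langle H,n\rangle}-\dim U^K=\dim E^n=2.
\]
This contradicts (A). Hence $U=0$.
\end{proof}

\section{Products that Induce Periodicity at the Prime 2}

\begin{proof}[Proof of Proposition 1]
It suffices to treat homotopy groups, since the statement for $h$ then follows by induction over the cells of $F$. It also suffices to treat the fourth power of $Y$, for all $U$. Indeed, the product with $Y$ is then always injective, and an isomorphism that is a composition of injections has bijective factors. So we may assume that each $Y^H$ has dimension divisible by $4$, and that $W=WH$ preserves its orientation.

By Lemma 1, we need to show that the twisted product with $Y^H$ is invertible on $L_*({\bb Z}[\pi_1B\times W],w_H)$ at $\fp_\Gamma$. Let $e\in A(\Gamma)$ be the equivariant Euler characteristic of $Y$. Since $Y$ is odd, $e\notin\fp_\Gamma$. By the sum formula over the cells of $Y^H$, the twisted product acts as $e$ on Whitehead torsions. So the Rothenberg sequence reduces the problem to $L^h$.

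Let $m\in{\mc W}={\mc W}(W,{\bb Z})$ be the intersection form of $Y^H$. The ring $A(\Gamma)$ acts through the homomorphism $A(\Gamma)\to{\mc W}$ that sends $t$ to the standard form on ${\bb Z}[t^H]$. We must show that $m$ is a unit of ${\mc W}_{\fp_\Gamma}$.

For an invariant form $\beta$ on a rational representation $E$, we have $\beta^2=S^2\beta+\Lambda^2\beta$, where the summands are the restrictions of $\beta\otimes\beta$ to the symmetric and alternating tensors. The difference $S^2\beta-\Lambda^2\beta$ is the trace form on $\text{End}(E)$. Therefore $\beta^2$ mod $2$ depends only on $E$. It is also additive in $E$, so it depends only on the class of $E$ mod $2$ in the rational representation ring. By Poincar\'e duality, the middle cohomology of $Y^H$ agrees mod $2$ with its equivariant Euler characteristic in that ring. Hence
\[
(m-e)^2=2z\quad\text{for some }z\in{\mc W}(W,{\bb Q}).
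\]
Since $4z^3\in{\mc W}$, we get $(m-e)^6\in2{\mc W}$. The ring ${\mc W}_{\fp_\Gamma}$ is finite over a local ring of residue characteristic $2$, so $m-e$ lies in its Jacobson radical. As $e$ is a unit, so is $m$.
\end{proof}

Before constructing odd manifolds, we translate the congruences into representation theory.

\bigskip

\noindent{\bf Lemma 3}
{\it If a representation $U$ of a finite $2$-group $P$ satisfies {\rm (A)} and {\rm (B)} at every subgroup, then $U$ has the dimension function of twice a complex representation.}

\bigskip

\begin{proof}
For an irreducible complex character $\theta$, let $m_\theta$ be the sum of the multiplicities of its Galois conjugates in $U\otimes{\bb C}$. Conjugate characters have the same dimension function. So it suffices to show that $4$ divides $m_\theta$, for then we can take $\rho=\sum(m_\theta/4)\theta$, summed over representatives of the Galois classes.

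By Roquette's theorem (see \cite{Fo}), $\theta$ is induced from a faithful irreducible character $\psi$ of a subquotient $K/H$, such that ${\bb Q}(\psi)={\bb Q}(\theta)$ and $K/H$ is cyclic, dihedral of order at least $16$, semidihedral or generalized quaternion. If $K=H$, then $m_\theta=\dim U^H$, and (A) applies. Otherwise, let $L/H$ be the central subgroup of order $2$. The Galois conjugates of $\psi$ are exactly the irreducible characters that are nontrivial on $L/H$. By Frobenius reciprocity,
\[
\psi(1)\,m_\theta=\dim U^H-\dim U^L.
\]
In the cyclic case $\psi(1)=1$, and (A) applies. In the quaternion case $\psi(1)=2$, and (B) applies to a subgroup $Q_8\sub K/H$. In the other two cases, there is a noncentral involution $s$, which fixes a line in each faithful irreducible representation. Then $m_\theta=\dim U^{\langle H,s\rangle}-\dim U^{\langle L,s\rangle}$, and (A) applies again.
\end{proof}

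\begin{proof}[Proof of Proposition 2]
Let ${\mc P}\sub RO(\Gamma)$ be the subgroup generated by the representations for which an odd manifold exists. A product of odd manifolds is odd, so we need to show that $U\in{\mc P}$. Put $N=O^2(\Gamma)$.

\medskip

\noindent{\it Step 1. If $U^N=0$, then $U\in{\mc P}$.}

An odd multiple of the idempotent belonging to $\fp_\Gamma$ gives $t\in A(\Gamma)$ such that $|t^\Gamma|$ is odd, and $|t^H|=0$ whenever $H$ does not contain $N$. Let $X$ be a closed $U$-manifold with $X^N=\emptyset$. We claim that $t^j\cdot X$ bounds a $U$-manifold without $N$-fixed points for large $j$.

Let $H$ be an isotropy group of $X$ of maximal order. The virtual $WH$-set $t^H$ defines a virtual covering of $X^H/WH$ of degree $0$. Its class in the stable cohomotopy ring $\pi_s^0(X^H/WH)$ vanishes on the $0$-skeleton, and is therefore nilpotent. By the Pontryagin--Thom construction, the covering associated to some power $t^j$ bounds a manifold over $X^H/WH$ whose stable tangent bundle is pulled back from $X^H/WH$. Pull back the $WH$-covering, the normal bundle and the $U$-structure to this manifold, and attach the resulting disk bundle to $t^j\cdot X\times[0,1]$. This gives a bordism that removes the orbit type $(H)$. It creates no $N$-fixed points, and any new orbit types have smaller isotropy order. The claim follows by induction.

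Apply the claim to $X=S(U)$, and cap off the null bordism with $t^j\cdot D(U)$. The result is a closed $U$-manifold with an odd number of fixed points.

\medskip

By step 1 we may replace $U$ by $U^N$, and so assume that $\Gamma=P$ is a $2$-group. In view of Lemma 3, the next two steps complete the proof.

\medskip

\noindent{\it Step 2. If $\rho$ is a complex representation of $P$, then $2\rho\in{\mc P}$.}

Let $z\in S^1$ act on ${\bb H}P^2$ through the automorphism $p+qj\mapsto p+zqj$ of the quaternions. Every $z\ne1$ has fixed set ${\bb C}P^2$, and the tangent representation at a fixed point is ${\bb R}^4\oplus{\bb C}^2$.

Every irreducible complex representation of $P$ is induced from a character $\lambda\colon K\to S^1$ of a subgroup. Let $K$ act on ${\bb H}P^2$ through $\lambda$, and put
\[
Y=\Map_K(P,{\bb H}P^2).
\]
Each $Y^H$ is a product of copies of ${\bb H}P^2$ and ${\bb C}P^2$, so it is simply connected and has odd Euler characteristic. Choose $y_0\in Y^P$. Parallel transport from $y$ to $y_0$ along a path in $Y^{P_y}$ makes $Y$ an odd manifold for the representation
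\[
T_{y_0}Y=\ind_K^P({\bb R}^4\oplus2\lambda).
\]
In the same way, $\Map_K(P,{\bb C}P^2)$ is an odd manifold for $\ind_K^P{\bb R}^4$. Taking the difference gives $2\ind_K^P\lambda\in{\mc P}$.

\medskip

\noindent{\it Step 3. If $U$ and $U'$ have the same dimension function, then $U-U'\in{\mc P}$.}

We may assume that $U^P=U'^P=0$. Obstruction theory gives an equivariant map $S(U)\to S(U')$, which we extend radially to $\phi\colon U\to U'$. Let $Y_0=\Map(P,{\bb C}P^2)^r$, an odd manifold for $4r{\bb R}[P]$. For large $r$,
\[
U''=4r{\bb R}[P]+U-U'
\]
is a representation containing ${\bb R}[P]$. We will make the proper map
\[
f\colon X=Y_0\times U\to U',\qquad f(y,u)=\phi(u),
\]
smooth and transverse to $0$ near its zero set, by a compactly supported equivariant homotopy.

Proceed by downward induction over the conjugacy classes of subgroups $H$, and assume that $f$ is transverse near the fixed sets of larger subgroups. The group $WH$ acts freely on the rest of $X^H$, so we can make $f^H\colon X^H\to U'^H$ transverse to $0$. Its zero set has dimension $d=4r|P:H|$. It remains to make the derivative normal to $X^H$ surjective along this zero set. Any equivariant choice of the normal derivative can be realized by changing $f$ in a tubular neighborhood of $X^H$. So we need to extend a section, over the free part of the quotient of the zero set, of a bundle whose fibre is a space of surjective $H$-maps.

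Up to homotopy, the fibre is a product of Stiefel manifolds, one for each nontrivial irreducible real representation $\sigma$ of $H$. Let $\delta=\dim_{\bb R}\text{End}_H(\sigma)$, and let $\mu$ be the multiplicity of $\sigma$ in $U''$. The corresponding Stiefel manifold is $(\delta(\mu+1)-2)$-connected, so there is no obstruction if $\delta\mu\ge d$. We have
\[
\delta\mu=d\dim\sigma+\dim\text{Hom}_H(\sigma,U)-\dim\text{Hom}_H(\sigma,U').
\]
If $\dim\sigma\ge2$, then $\delta\mu\ge d$ for large $r$. If $\dim\sigma=1$, then the multiplicity of $\sigma$ in $U$ is $\dim U^{\ker\sigma}-\dim U^H$. This is also its multiplicity in $U'$, so $\delta\mu=d$. The induction can therefore be completed.

Let $Y=f^{-1}(0)$. At each $y\in Y$, the derivative of $f$ and the structure on $Y_0$ give a homotopy class of stable $P_y$-isomorphisms
\[
T_yY\oplus U'\cong T_yX\cong U''\oplus U'.
\]
Every irreducible representation of $P_y$ occurs in $U''$, so adding $U'$ is a bijection on homotopy classes of isomorphisms $T_yY\cong U''$. This bijection commutes with restriction to subgroups. Hence we may cancel $U'$, and $Y$ becomes a $U''$-manifold. Finally, $Y^P=Y_0^P=({\bb C}P^2)^r$. Thus $Y$ is odd, and $U-U'=U''-4r{\bb R}[P]\in{\mc P}$.
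\end{proof}

\end{document}
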